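\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\mfs}{\mathfrak{s}}
\newcommand{\mfL}{\mathfrak{L}}
\newcommand{\mfT}{\mathfrak{T}}
\newcommand{\der}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[An elementary degree bound for $E(5,10)$]{An elementary proof of the degree bound for singular vectors of $E(5,10)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Brilli's bound on the degree of singular vectors in minimal Verma modules over $E(5,10)$. The argument yields a stronger form of the bound: a nonzero homogeneous singular vector has degree $\leq 9$, unless it has degree $11$ and the module is induced from the dual of the standard representation of $\mathfrak{sl}_5$. It rests on Taylor's formula, and needs neither the classification of singular vectors for the even part nor a computer.
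\end{abstract}

\maketitle

\section{Introduction}

The Lie superalgebra $E(5,10)$ is one of the exceptional members of Kac's list \cite{K} of simple infinite-dimensional linearly compact Lie superalgebras. Its minimal Verma modules $\mfT(V)$ are induced from the finite-dimensional irreducible $\mathfrak{sl}_5$-modules $V$, and their reducibility is governed by singular vectors. Kac and Rudakov \cite{KR} constructed singular vectors of degree $1$, Rudakov \cite{R2} found examples up to degree $5$, and Cantarini and Caselli \cite{CC} classified those of degree at most $3$.

Brilli \cite[Theorem 6.1]{B} proved that the degree never exceeds $12$, and that it is at most $11$, $10$ and $9$ outside explicit lists of one, six and sixteen modules $V$ respectively. His proof filters $\mfT(V)$ by submodules for the even part $S(5)$. It then applies the description of singular vectors for $S(5)$, due to Rudakov \cite{R1} and used in the pseudoalgebra form of \cite{BDK}, and finishes with a computer-generated table of twenty tensor product decompositions.

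Soon afterwards Cantarini, Caselli and Kac \cite{CCK1} classified all singular vectors: the positive degrees that occur are $1,2,3,4,5,7$ and $11$. They too start from Rudakov's theorem. Their classification also uses a duality for Verma modules and large linear systems solved by computer. Rudakov's theorems are again the source of the recent bounds for $E(4,4)$ and $E(3,8)$ in \cite{CCK2,CCK3}.

Here we prove directly that \emph{a nonzero homogeneous singular vector of degree at least $10$ has degree $11$, and can exist only when $V$ has highest weight $[0,0,0,1]$} (Theorem \ref{main}). This implies every part of Brilli's theorem. The statement also follows from \cite{CCK1}, so our contribution is the proof. Beyond the basic structure of $E(5,10)$, it uses only the Poincar\'e--Birkhoff--Witt theorem and textbook facts on finite-dimensional $\mathfrak{sl}_n$-modules.

The method is to work with the odd part in place of the even one. Modulo terms with fewer odd factors, a $2$-form $\sum f_{ij}\,dx_i\wedge dx_j$ acts by exterior multiplication, with each variable $x_i$ replaced by a derivative. This formula does not involve the action of $\mathfrak{sl}_5$ on $V$. We apply it to a singular vector multiplied by at most three constant $2$-forms.

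Three ingredients are borrowed. The filtration by the number of odd factors is that of \cite{B} and \cite{CCK1}. Multiplying a singular vector by a constant $2$-form is the idea of \cite[Lemma 6.1]{B}. Equation \eqref{skew} for the leading term is used in \cite[Section 5]{CCK1}, where it is analysed monomial by monomial after Rudakov's theorem has been applied; we replace that analysis with a symmetry argument.

Section \ref{secNotation} fixes the notation, and Section \ref{secOdd} proves the formula for the odd part. Section \ref{secBound} gives the bound $11$. Section \ref{secRefine} treats degrees $11$ and $10$ and deduces Brilli's theorem.

\section{Notation for $E(5,10)$ and its Verma modules}\label{secNotation}

For the following description of $\mfL=E(5,10)$ see \cite{CK} or \cite[Section 2]{CCK1}. Even elements are divergence-free vector fields in $x_1,\dots,x_5$, and odd elements are closed $2$-forms. Vector fields act by Lie derivative. With $\der_i=\der/\der x_i$ and $\xi_{ij}=dx_i\wedge dx_j$, the bracket of two forms is computed from
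\begin{equation}\label{bracket}
[f\xi_{ij},\,g\xi_{kl}]=\sum_{h}\eps_{ijklh}\,fg\,\der_h ,
\end{equation}
where $\eps$ is totally skew and $\eps_{12345}=1$. Taking polynomial coefficients in place of formal ones does not change the modules below, and we do so.

The rules $\deg x_i=2$, $\deg\der_i=-2$, $\deg\xi_{ij}=-1$ define a grading $\mfL=\bigoplus_{j\geq-2}\mfL_j$. The $\der_i$ span $\mfL_{-2}$, the $\xi_{ij}$ span the ten-dimensional space $\mfs=\mfL_{-1}$, and $\mfL_1$ generates $\mfL_+=\bigoplus_{j>0}\mfL_j$. The subalgebra $\mfL_0\cong\mathfrak{sl}_5$ is spanned by
\[
E_{ij}=x_i\der_j,\qquad H_{ij}=x_i\der_i-x_j\der_j\qquad(i\neq j).
\]
A highest weight vector of weight $[a_1,a_2,a_3,a_4]$ is killed by the $E_{ij}$ with $i<j$, and $H_{i,i+1}$ acts on it by $a_i$. As in \cite{B}, the span of the $\der_i$ thus has highest weight $[0,0,0,1]$.

\begin{defin}
Let $V$ be a finite-dimensional irreducible $\mfL_0$-module, on which $\mfL_+$ acts by zero. The associated \emph{minimal Verma module} is
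\[
\mfT(V)=U(\mfL)\otimes_{U(\mfL_{\geq0})}V\cong U(\mfL_{-2}\oplus\mfL_{-1})\otimes V .
\]
We grade it by giving degree $0$ to $V$, degree $1$ to each $\xi_{ij}$ and degree $2$ to each $\der_i$. A vector is \emph{singular} if it is killed by $\mfL_1$, or equivalently by $\mfL_+$.
\end{defin}

We fix $V$ and write $S_p$ for the space of singular vectors of degree $p$. It is a finite-dimensional $\mfL_0$-module. Let $w\in S_p$, $a\in\mfL_j$ and $\eta_1,\dots,\eta_r\in\mfs$. Moving $a$ to the right gives
\begin{equation}\label{move}
a\,\eta_1\cdots\eta_r\,w=
\begin{cases}
0&\text{if } r<j,\\
[\dots[[a,\eta_1],\eta_2],\dots,\eta_r]\,w&\text{if } r=j.
\end{cases}
\end{equation}

\begin{rem}\label{relabel}
Even permutations of the indices preserve all the brackets. So a computation valid for every $w\in S_p$ can be repeated after such a permutation. Any ordered triple of distinct indices can be carried to any other in this way.
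\end{rem}

\section{Preliminaries on the action of the odd part}\label{secOdd}

Put $\C[\der]=\C[\der_1,\dots,\der_5]$, which is central in $U(\mfL_{-2}\oplus\mfL_{-1})$. Let $\Gamma_m\subseteq\mfT(V)$ be spanned by the vectors $q\,\eta_1\cdots\eta_r\otimes v$ with $q\in\C[\der]$, $\eta_i\in\mfs$, $v\in V$ and $r\leq m$. By the Poincar\'e--Birkhoff--Witt theorem, $\Gamma_{10}=\mfT(V)$ and
\[
G_m:=\Gamma_m/\Gamma_{m-1}\cong\C[\der]\otimes{\textstyle\bigwedge^m}\mfs\otimes V
\]
as $\mfL_0$-modules.

Let $w\neq0$ have degree $p$, and let $m$ be minimal with $w\in\Gamma_m$. The class $\overline w\in G_m$ is then homogeneous in the $\der_i$ of degree $n$, where $p=2n+m$. We say that $w$ has \emph{type} $(n|m)$.

Let $t_i$ be the derivation of $\C[\der]$ with $t_i(\der_j)=-\delta_{ij}$, acting on the first factor of $G_m$. Since $E_{ab}$ acts on $\C[\der]$ as $\der_bt_a$, we have $[E_{ab},t_i]=\delta_{bi}t_a$. In other words, the $t_i$ transform under $\mfL_0$ like the $x_i$.

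\begin{lem}\label{taylor}
Let $\omega=\sum f_{ij}\,\xi_{ij}$ be a closed $2$-form. Then $\omega\Gamma_m\subseteq\Gamma_{m+1}$, and the induced map $G_m\to G_{m+1}$ is $\sum f_{ij}(t_1,\dots,t_5)\,\xi_{ij}\wedge{}$.
\end{lem}

\begin{proof}
Let $u=\eta_1\cdots\eta_m\otimes v$. We first show by induction on $m$ that $au\in\Gamma_m$ for every homogeneous $a\in\mfL_{\geq0}$. This is clear for $m=0$. Otherwise write $u=\eta_1u'$, so that
\[
au=[a,\eta_1]u'\pm\eta_1au'.
\]
Here $[a,\eta_1]$ lies in $\mfs$ or in $\mfL_{\geq0}$, so both terms are in $\Gamma_m$.

In $U(\mfL)$ we have $\omega\der_i=\der_i\omega-[\der_i,\omega]$, and $[\der_i,\omega]$ is obtained by differentiating the coefficients of $\omega$. Hence, for $q\in\C[\der]$,
\[
\omega\,q=\sum_{I\in\mathbb N^5}\frac{t^I(q)}{I!}\,\omega^{(I)},
\qquad\text{where }\ \omega^{(I)}=\sum\frac{\der^{|I|}f_{ij}}{\der x^I}\,\xi_{ij}.
\]
The form $\omega^{(I)}$ differs from its value at the origin, $\omega^{(I)}(0)\in\mfs$, by an element of $\mfL_+$. The first step and Taylor's formula now give
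\[
\omega\,q\,u\equiv\sum_I\frac{t^I(q)}{I!}\,\omega^{(I)}(0)\,u=\sum\big(f_{ij}(t)\,q\big)\,\xi_{ij}\,u\pmod{\Gamma_m}.\qedhere
\]
\end{proof}

We identify the trivial $\mfL_0$-module $\bigwedge^{10}\mfs$ with $\C$. The projection onto $G_{10}$ becomes a map
\[
\tau:\mfT(V)\longrightarrow\C[\der]\otimes V,
\]
which extracts the coefficient of the product of all ten $\xi_{ij}$. It commutes with $\mfL_0$ and with the $\der_i$. A vector $u$ whose degree is odd lies in $\Gamma_9$. For such $u$ and every closed form $\omega=\sum f_{ij}\xi_{ij}$, the lemma gives
\begin{equation}\label{top}
\tau(\omega u)=\sum f_{ij}(t)\,\tau(\xi_{ij}u).
\end{equation}

\section{A first bound on the degree}\label{secBound}

We begin by showing that a leading term which involves the $\der_i$ must contain almost all the odd generators.

\begin{prop}\label{types}
Let $w$ be a singular vector of type $(n|m)$. If $n\geq1$ then $m\geq9$, and if $n\geq2$ then $m=10$.
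\end{prop}

\begin{proof}
The form $d(x_ix_j\,dx_k)=x_i\xi_{jk}+x_j\xi_{ik}\in\mfL_1$ kills $w$. By Lemma \ref{taylor},
\begin{equation}\label{skew}
t_i\,\xi_{jk}\wedge\overline w+t_j\,\xi_{ik}\wedge\overline w=0 ,
\end{equation}
so $t_i\,\xi_{jk}\wedge\overline w$ is totally skew in $i,j,k$.

It follows that $t_i\,\xi_{jk}\wedge\xi_{lh}\wedge\overline w$ is skew in $i,j,k$ and in $i,l,h$, hence in all five indices. Exchanging the pairs $jk$ and $lh$ is an even permutation, yet it changes the sign, because $\xi_{jk}$ and $\xi_{lh}$ anticommute in $\bigwedge\mfs$. So the expression vanishes. If $n\geq1$, some $t_i\overline w$ is nonzero and is killed by $\bigwedge^2\mfs$, which forces $m\geq9$.

Similarly, $t_ht_i\,\xi_{jk}\wedge\overline w$ is symmetric in $h,i$ and skew in $i,j$. As is well known, such a tensor is zero: the product of the two transpositions has order $3$ and acts on it by $-1$. If $n\geq2$, some $t_ht_i\overline w$ is nonzero and is killed by $\mfs$, which forces $m=10$.
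\end{proof}

The next proposition says that $m=10$ is possible only with $n=0$.

\begin{prop}\label{constant}
If $w\in S_p$, then $t_i\tau(w)=0$ for all $i$.
\end{prop}

\begin{proof}
We may assume that $p$ is even, since otherwise $\tau(w)=0$. Apply \eqref{top} to $u=\xi_{34}w$ and the closed forms
\[
x_5\xi_{52},\qquad x_5^2\xi_{52},\qquad d(x_1x_5^2\,dx_2)=x_5^2\xi_{12}+2x_1x_5\xi_{52}.
\]
By \eqref{move}, the first sends $u$ to $[x_5\xi_{52},\xi_{34}]w=-E_{51}w$, and the other two kill $u$. Thus
\[
t_5\tau(\xi_{52}u)=-\tau(E_{51}w),\qquad t_5^2\tau(\xi_{52}u)=0,\qquad t_5^2\tau(\xi_{12}u)=-2t_1t_5\tau(\xi_{52}u),
\]
and therefore
\[
t_5^2\,\tau(\xi_{12}\xi_{34}w)=2t_1\tau(E_{51}w),\qquad t_5^3\,\tau(\xi_{12}\xi_{34}w)=0 .
\]
Add to these two identities their images under the permutation $(13)(24)$. Since $\xi_{12}\xi_{34}+\xi_{34}\xi_{12}=\der_5$, we get
\[
t_5^2\big(\der_5\tau(w)\big)=2t_1\tau(E_{51}w)+2t_3\tau(E_{53}w),\qquad t_5^3\big(\der_5\tau(w)\big)=0 .
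\]
By the second equation $\tau(w)$ has degree at most $1$ in $\der_5$, so the left side of the first equals $-2t_5\tau(w)$. By Remark \ref{relabel}, for all distinct $i,j,k$,
\[
t_i\tau(E_{ki}w)+t_j\tau(E_{kj}w)=-t_k\tau(w).
\]
For fixed $k$, any two of the four vectors $t_i\tau(E_{ki}w)$ thus have the same sum. Hence each of them equals $-\frac12t_k\tau(w)$. This holds for all $w\in S_p$, and using it twice gives
\[
t_i\tau(E_{ki}E_{ik}w)=-\tfrac12\,t_k\tau(E_{ik}w)=\tfrac14\,t_i\tau(w).
\]
So $t_i\tau$ vanishes on $(E_{ki}E_{ik}-\frac14)S_p$. By the representation theory of $\mathfrak{sl}_2$, the eigenvalues of $E_{ki}E_{ik}$ on $S_p$ are integers. This subspace is therefore all of $S_p$.
\end{proof}

\begin{theo}\label{eleven}
A nonzero singular vector of degree $p\geq10$ has type $(0|10)$ or $(1|9)$. In particular $p\leq11$.
\end{theo}

\begin{proof}
Let the type be $(n|m)$. If $m=10$, then $n=0$ by Proposition \ref{constant}. If $m\leq9$, then $n\geq1$, and Proposition \ref{types} leaves only $(1|9)$.
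\end{proof}

\section{Refinement of the bound}\label{secRefine}

Both remaining degrees are settled by comparing the closed forms
\[
y=x_1\xi_{12}\in\mfL_1,\qquad z=x_1x_2\xi_{12}\in\mfL_3 .
\]
By \eqref{top}, whenever the degree of $u$ is odd,
\begin{equation}\label{yz}
\tau(zu)=t_2\,\tau(yu).
\end{equation}
We also record from \eqref{bracket} that
\begin{equation}\label{ybr}
[y,\xi_{34}]=E_{15},\qquad[y,\xi_{45}]=E_{13},\qquad[y,\xi_{53}]=E_{14},\qquad[y,\xi_{1k}]=0 .
\end{equation}

\begin{theo}\label{main}
Suppose that a minimal Verma module $\mfT(V)$ contains a nonzero singular vector of degree $p\geq10$. Then $p=11$, and $V$ has highest weight $[0,0,0,1]$.
\end{theo}

\begin{proof}
By Theorem \ref{eleven} there are two cases.

\medskip
\noindent\textbf{Degree 11.}
Define linear maps $T_{ijk}:S_{11}\to V$ by $T_{ijk}(w)=t_i\tau(\xi_{jk}w)$. Nonzero vectors of $S_{11}$ have type $(1|9)$, so these maps are not all zero, and by \eqref{skew} they are totally skew in $i,j,k$. As $\tau$ commutes with $\mfL_0$,
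\begin{equation}\label{equiv}
E_{ab}T_{ijk}(w)=T_{ijk}(E_{ab}w)+\delta_{bi}T_{ajk}(w)+\delta_{bj}T_{iak}(w)+\delta_{bk}T_{ija}(w).
\end{equation}
If $T_{123}$ were zero, then by \eqref{equiv}, changing one index at a time, all the $T_{ijk}$ would be zero. So $T_{123}\neq0$.

Take $u=\xi_{34}\eta w$ with $\eta\in\mfs$ and $w\in S_{11}$. By \eqref{move} and \eqref{ybr}, we have $zu=0$ and $yu=E_{15}\eta w-\xi_{34}[y,\eta]w$. Since $E_{15}$ commutes with $t_2$, equation \eqref{yz} becomes
\begin{equation}\label{key}
E_{15}\,t_2\tau(\eta w)=T_{234}([y,\eta]w).
\end{equation}

For $\eta=\xi_{1k}$ this says $E_{15}T_{21k}=0$. By Remark \ref{relabel}, $E_{ab}T_{cak}=0$ for all distinct $a,b,c$ and all $k$. Choosing $c\in\{1,2,3\}\setminus\{a,b\}$, we obtain
\begin{equation}\label{killed}
E_{ab}T_{123}=0\qquad\text{for } a\in\{1,2,3\},\ b\neq a.
\end{equation}

For $\eta=\xi_{53}$, equations \eqref{key} and \eqref{equiv} give $E_{15}T_{253}=E_{14}T_{234}-T_{231}$, that is,
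\[
T_{123}=E_{14}T_{423}+E_{15}T_{523}.
\]
To evaluate the right side, let $b\in\{4,5\}$ and apply $E_{1b}$ to the identity $E_{b1}T_{123}(w)=T_{123}(E_{b1}w)+T_{b23}(w)$. By \eqref{killed} the result is $H_{1b}T_{123}=E_{1b}T_{b23}$. Hence
\begin{equation}\label{weight}
(H_{14}+H_{15})\,T_{123}=T_{123}.
\end{equation}

The image of $T_{123}$ is stable under the nilpotent operator $E_{45}$ by \eqref{equiv}, so it contains a nonzero vector killed by $E_{45}$. By \eqref{killed} this is a highest weight vector of $V$. If its weight is $[a_1,a_2,a_3,a_4]$, then \eqref{weight} reads
\[
2(a_1+a_2+a_3)+a_4=1 .
\]
The $a_i$ are nonnegative integers, so the weight is $[0,0,0,1]$.

\medskip
\noindent\textbf{Degree 10.}
We show that this case does not occur. Nonzero vectors of $S_{10}$ have type $(0|10)$, so $\tau$ embeds the $\mfL_0$-module $S_{10}$ in $V$. Let $w$ be a highest weight vector of $S_{10}$. Then $v=\tau(w)$ is a highest weight vector of $V$. Choose integers $\mu_1,\dots,\mu_5$ with $H_{ij}v=(\mu_i-\mu_j)v$.

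Let $i,j,k,l,h$ be distinct. The vector $t_h\tau(\xi_{ij}\xi_{kl}w)\in V$ has the same weight as $v$, so
\[
t_h\tau(\xi_{ij}\xi_{kl}w)=\eps_{ijklh}\,c(ij,kl)\,v
\]
for a scalar $c(ij,kl)$, symmetric in $i,j$ and in $k,l$. We claim that these scalars all lie in $\frac12+\Z$.

From $\xi_{ij}\xi_{kl}+\xi_{kl}\xi_{ij}=\eps_{ijklh}\der_h$ we get
\[
c(ij,kl)+c(kl,ij)=-1 .
\]
The closed form $x_h\xi_{ij}+x_i\xi_{hj}$ sends $\xi_{kl}w$ to $\eps_{ijklh}H_{hi}w$ by \eqref{move}, so \eqref{top} gives
\[
c(ij,kl)-c(hj,kl)=\mu_h-\mu_i .
\]
By the second relation, the number
\[
\gamma_{kl}=c(ij,kl)+\mu_i+\mu_j-\mu_k-\mu_l
\]
depends only on the pair $\{k,l\}$. By the first, $\gamma_{ij}+\gamma_{kl}=-1$ for disjoint pairs. Thus $\gamma+\frac12$ changes sign at each of the five steps of the cycle $ij,\ kl,\ hi,\ jk,\ lh,\ ij$. It follows that $\gamma_{ij}=-\frac12$, which proves the claim.

Now take $u=\xi_{34}\xi_{45}\xi_{53}w$. Using \eqref{ybr} and $E_{1b}w=0$, we find
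\begin{align*}
yu&=\big(E_{15}\xi_{45}\xi_{53}-\xi_{34}E_{13}\xi_{53}+\xi_{34}\xi_{45}E_{14}\big)w\\
&=\big(\xi_{41}\xi_{53}+\xi_{45}\xi_{13}-\xi_{34}\xi_{51}\big)w .
\end{align*}
By the claim, $t_2\tau$ maps each of the last three terms into $(\frac12+\Z)v$. Hence $t_2\tau(yu)\in(\frac12+\Z)v$. On the other hand,
\[
[z,\xi_{34}]=x_1x_2\der_5,\qquad[x_1x_2\der_5,\xi_{45}]=x_1\xi_{42}+x_2\xi_{41},\qquad[x_1\xi_{42}+x_2\xi_{41},\xi_{53}]=H_{21}.
\]
So $zu=H_{21}w$ by \eqref{move}, and $\tau(zu)=(\mu_2-\mu_1)v\in\Z v$. This contradicts \eqref{yz}.
\end{proof}

\begin{cor}[{\cite[Theorem 6.1]{B}}]
Let $V$ have highest weight $\lambda$. Singular vectors in $\mfT(V)$ have degree at most $12$. Moreover, their degree is
\begin{enumerate}
\item at most $11$ if $\lambda\neq[0,0,1,0]$;
\item at most $10$ if $\lambda$ is none of
\[
[0,0,0,1],\ [0,0,1,0],\ [0,1,0,0],\ [1,0,0,0],\ [0,1,1,0],\ [1,0,0,1];
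\]
\item at most $9$ if $\lambda$ is none of the weights in \textup{(2)} and none of
\begin{gather*}
{[0,0,0,0]},\ [1,1,0,0],\ [0,0,1,1],\ [1,0,1,0],\ [0,1,0,1],\\
{[1,1,0,1]},\ [0,2,0,0],\ [2,0,0,0],\ [1,0,2,0],\ [3,0,0,1].
\end{gather*}
\end{enumerate}
\end{cor}

\begin{proof}
The homogeneous components of a singular vector are singular. By Theorem \ref{main} their degree is always at most $11$, and it is at most $9$ if $\lambda\neq[0,0,0,1]$.
\end{proof}

\begin{rem}
The exception in Theorem \ref{main} cannot be removed. For $\lambda=[0,0,0,1]$, a singular vector of degree $11$ is constructed in \cite{CCK1}.
\end{rem}

\end{document}
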